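\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\sA}{\mathsf{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{The entanglement cost of noisy Tsirelson correlations}
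\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsirelson's correlations $\langle u,v\rangle$, with $u,v$ on the unit sphere of $\R^n$, underlie the theory of two-outcome Bell experiments. Producing them exactly takes $\lfloor n/2\rfloor$ ebits.

We determine the asymptotically exact trade-off between entanglement and noise for these correlations. When they are damped by a factor $1-\eps$, the entanglement entropy required is $(1+o(1))/(2\eps+2/n)$, uniformly as $\eps+1/n\to0$. The lower bound holds for all states and measurements. It is matched by an equatorial projection between spheres, followed by Clifford measurements on EPR pairs. We also find the sharp constant for XOR games: in the worst case, $\eps$-optimal play takes $(1+o(1))/(2\eps)$ ebits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bell experiments give information about a quantum system from measurement statistics alone. They are used to witness dimension \cite{BPA,BBT}, to control untrusted devices \cite{RUV}, and to analyze interactive proofs \cite{CHTW}. In the basic setting, a \emph{strategy} consists of a bipartite pure state $\psi$ and two finite families $(A_s)$, $(B_t)$ of $\pm1$-valued observables, one for each party. It produces the \emph{correlation} $c_{st}=\langle\psi|A_s\otimes B_t|\psi\rangle$. Tsirelson \cite{Tsi} showed that these are exactly the matrices
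\begin{equation}\label{eq:tsi}
c_{st}=\langle u_s,v_t\rangle,\qquad u_s,v_t\in\Sp^{n-1},
\end{equation}
with $n$ arbitrary. He realized \eqref{eq:tsi} by measuring Clifford generators on $\lfloor n/2\rfloor$ EPR pairs.

We ask how much of this entanglement is needed in the presence of noise. The \emph{cost} of a correlation is
\[
\Ent(c):=\inf\sum_i p_i\,S(\psi_i).
\]
The infimum is over all convex decompositions $c=\sum_ip_ic^{(i)}$, where $c^{(i)}$ comes from a strategy with state $\psi_i$, and $S(\psi_i)$ is the entanglement entropy in bits. Any state producing $c$, pure or mixed, has entanglement of formation at least $\Ent(c)$ and local dimension at least $2^{\Ent(c)}$. For $n\in\mathbb N\cup\{\infty\}$ and $0\le\eps<1$, put
\[
\Ent(n,\eps):=\sup\big\{\Ent\big((1-\eps)c\big)\ :\ c\text{ is of the form \eqref{eq:tsi}}\big\}.
\]

Without noise, Tsirelson's construction is optimal: $\Ent(n,0)=\lfloor n/2\rfloor$ \cite{Tsi,Slo}. The proof is algebraic and needs exact anticommutation relations. With noise, one may project the sphere onto a smaller one before applying the construction. It is not clear that this is the best use of the entanglement, since $q$ qubits carry $4^q$ linearly independent observables and the construction uses only $2q+1$ of them. Our main result says that it is asymptotically the best at every small noise level.

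\begin{thm}[Main Theorem]\label{thm:main}
Uniformly as $\eps+1/n\to0^+$,
\[
\Ent(n,\eps)=\frac{1+o(1)}{2\eps+2/n}.
\]
\end{thm}

For instance, if $\eps=x/n$ with $x$ fixed, the cost is asymptotic to $\frac{n}{2(1+x)}$. Tsirelson's value $n/2$ therefore persists to leading order if and only if $\eps=o(1/n)$.

The proof also gives sharp constants for games. An \emph{XOR game} is a real matrix $G$, up to positive scaling. The \emph{bias} of a strategy is $\sum_{s,t}G_{st}c_{st}$, and the strategy is \emph{$\eps$-optimal} if its bias is at least $1-\eps$ times the supremum. A classical example with a continuum of questions is Grothendieck's functional
\begin{equation}\label{eq:J}
J_n:=n\int_{\Sp^{n-1}}\int_{\Sp^{n-1}}\langle u,v\rangle\,\langle\psi|A_u\otimes B_v|\psi\rangle\,du\,dv,
\end{equation}
where $du$ and $dv$ are the uniform probability measure. Its maximum is $1$.

\begin{thm}\label{thm:games}
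\leavevmode
\begin{enumerate}
\item[(a)] Every XOR game has an $\eps$-optimal strategy using $\lceil \frac1{2\eps}-\frac12\rceil$ EPR pairs. As $\eps\to0$, there are XOR games in which every $\eps$-optimal strategy has $S(\psi)\ge(1-o(1))/(2\eps)$.
\item[(b)] For finite $n$, the least entanglement entropy with which one can achieve $J_n\ge1-\eps$ is $(1+o(1))/(4\eps+2/n)$, uniformly as $\eps+1/n\to0$.
\end{enumerate}
\end{thm}

\subsubsection*{Ideas in the proof of Theorem \ref{thm:main}, and related work}
We start from the computation of the Gromov--Wasserstein distance between spheres by Arya, Auddy, Clark, Lim, M\'emoli and Packer \cite{AAC}. They write a double integral of inner products as the squared Frobenius norm of a cross-covariance matrix. They then diagonalize this matrix and use the Cauchy--Schwarz inequality to show that the equatorial map is the maximizer. The corresponding optimization over maps, rather than couplings, was solved earlier by Bri\"et, Buhrman and Toner \cite{BBT}. In both arguments only the linear part of a sphere-valued map contributes, and the loss comes from the fluctuations of the length of that linear part.

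We apply this principle to maps whose values are observables. The cross-covariance becomes a Gaussian matrix $X(g)=\sum_ig_ia_i$, and the fluctuation of the length becomes $X^2-1$. The $a_i$ cannot be diagonalized together, so we replace that step by an entropy argument. Theorem \ref{thm:dim} shows that fluctuations of variance $\delta$ require about $1/\delta$ qubits, \emph{even if large fluctuations on small subspaces are left out of the variance}. This last feature gives the sharp constant, and it takes most of the work. We first present the entropy argument in a simpler case (Proposition \ref{prop:welch}), where it gives an exact inequality.

The closest published results are the following.
\begin{itemize}
\item Ostrev and Vidick \cite{OV} prove that $\lceil1/\eps\rceil$ EPR pairs suffice for $\eps$-optimal play in any XOR game, improving an $O(\eps^{-2})$ bound attributed to Regev. They also prove that $\Omega(\eps^{-1/5})$ ebits can be necessary. Their method rounds almost anticommuting observables to exactly anticommuting ones. It cannot give a sharp constant, because the optimal strategy uses many more directions than it has exactly anticommuting observables.
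\item In \cite{BBT}, a strategy of local dimension $d$ is treated as a family of vectors in $\R^{2d^2}$. This forgets the multiplication of observables and gives a bound on $\log d$ that is only logarithmic in $1/\eps$. Slofstra's bound \cite{Slo} for near-optimal strategies is also logarithmic.
\end{itemize}

\subsubsection*{Further related work}
Our test functional uses the operators introduced by Davie \cite{Dav} and Reeds \cite{Ree} to bound Grothendieck's constant. The upper bound adapts Rietz's argument \cite{Rie}; see also \cite{MS}. The entropy argument is in the spirit of Nayak's bound for random access codes \cite{Nay}. The Hamiltonian in Section \ref{sec:slow} was suggested by the quadratic speed-up of quantum walks \cite{AS}. General states are handled with a smooth form of Connes' spectral cut-off \cite{Con}, estimated as in the IMS localization formula \cite{Sim}. For other results on almost anticommuting observables see \cite{CRSV,PR}, and for self-testing with continuous question sets see \cite{KMSW}.

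\subsection*{Organization of the Paper}
Section \ref{sec:notation} fixes notation. Section \ref{sec:cost} proves the upper bounds and reduces the lower bounds to Theorem \ref{thm:dim}. Section \ref{sec:dim} proves that theorem, and Section \ref{sec:concl} lists open questions. Two technical lemmas are proved in Appendix \ref{app}.

\subsection{Notation and Terminology}\label{sec:notation}
Quantum systems are finite dimensional, $\log$ is to base $2$, and $S(\omega)$ is the von Neumann entropy of a mixed state $\omega$. A \emph{reflection} is a Hermitian unitary. We write $\{a,b\}=ab+ba$, and $\varsigma_x,\varsigma_z$ are Pauli matrices. A matrix $a$ is identified with $a\otimes1$.

We write $\Tr$ for the usual trace on $d\times d$ matrices and $\tr$ for a positive multiple of it. On auxiliary tensor factors we always use the normalized trace. For random matrices,
\[
\langle x,y\rangle=\E\tr(x^*y),\qquad \|x\|_p=(\E\tr|x|^p)^{1/p}.
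\]
These norms satisfy H\"older's inequality. A positive matrix with $\tr x=1$ is regarded as a state.

Throughout, $g,g'$ are independent standard Gaussian vectors in $\R^n$, and hence so are $g_\pm=(g\pm g')/\sqrt2$. If $X(g)=\sum_ig_ia_i$ with $a_i$ Hermitian, then
\begin{equation}\label{eq:gauss}
\|X\|_4^4\le3\tr\Big[\Big(\sum_ia_i^2\Big)^2\Big],\qquad \{X(g),X(g')\}=X(g_+)^2-X(g_-)^2 .
\end{equation}
The inequality follows from Wick's formula and $\tr(abab)\le\tr(a^2b^2)$.

We use three standard results.
\begin{itemize}
\item \emph{Holevo's bound} \cite{Hol}. If $\omega_b$ is prepared with probability $p_b$ and then measured, the mutual information between $b$ and the outcome is at most $S(\sum p_b\omega_b)-\sum p_bS(\omega_b)$.
\item \emph{The Alicki--Fannes theorem} \cite{AF}. The conditional entropy $S(\mathsf E|\mathsf Q)=S(\mathsf{EQ})-S(\mathsf Q)$ is uniformly continuous in trace norm, with a modulus depending only on $\dim\mathsf E$.
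\item \emph{The Powers--St\o rmer inequality} \cite{PS}. For $x,y\ge0$ one has $\|x-y\|_2^2\le\|x^2-y^2\|_1$.
\end{itemize}

\section{The Cost of Correlations Between Spheres}\label{sec:cost}

\subsection{The Equatorial Strategy}
Let
\[
\varrho_n:=\frac{(\E|g|)^2}{n}=\frac2n\,\frac{\Gamma(\frac{n+1}2)^2}{\Gamma(\frac n2)^2}=1-\frac1{2n}+O(n^{-2}).
\]
The ratio $n\varrho_n/(n-\frac12)$ tends to $1$ and decreases when $n$ is replaced by $n+2$. Hence $1-\frac1{2n}\le\varrho_n\le1$.

\begin{defn}
For $m<n<\infty$, the \emph{equatorial map} $\Sp^{n-1}\to\Sp^{m-1}$ is $e(u)=u_{\le m}/|u_{\le m}|$, where $u_{\le m}=(u_1,\dots,u_m)$. It is defined almost everywhere. The \emph{equatorial strategy} applies Tsirelson's construction to the vectors $e(u)$, and so uses $\lfloor m/2\rfloor$ EPR pairs.
\end{defn}

Let $\beta_n(G)$ be the maximum of $\sum G_{st}c_{st}$ over correlations of the form \eqref{eq:tsi}. Thus $\beta_\infty(G)$ is the optimal bias.

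\begin{lem}\label{lem:upper}
The equatorial strategy has $J_n=\varrho_m/\varrho_n$. For every $G$ and all $m<n\le\infty$,
\[
\beta_m(G)\ge\Big(1-\frac1m\Big)\beta_\infty(G),\qquad
\beta_m(G)\ge\Big(1-\frac1m+\frac1n-O(m^{-2})\Big)\beta_n(G).
\]
\end{lem}

\begin{proof}
Let $n$ be finite and $a=\varrho_m/\varrho_n$. Polar coordinates give $\int|u_{\le m}|\,du=\sqrt{am/n}$. As in \cite{AAC,BBT}, the value of the equatorial strategy is
\[
n\,\Big\|\int e(u)u^\top du\Big\|_{\rm F}^2=\frac nm\Big(\int|u_{\le m}|\,du\Big)^2=a .
\]
For a Haar random orthogonal matrix $O$, put $F_u=e(Ou)$ and $L_u=\sqrt{n/m}\,(Ou)_{\le m}$. Since $\E[Ov\mid Ou]=\langle u,v\rangle Ou$, we have $\E\langle L_u,L_v\rangle=\langle u,v\rangle$ and $\E\langle F_u,L_v\rangle=\sqrt a\,\langle u,v\rangle$. So $F'_u=F_u-\sqrt aL_u$ satisfies
\[
\E\langle F_u,F_v\rangle=a\langle u,v\rangle+\E\langle F_u',F_v'\rangle,\qquad\E|F_u'|^2=1-a .
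\]
Therefore $\beta_m\ge a\beta_n-(1-a)\beta_\infty$. Taking $n$ so large that $\beta_n=\beta_\infty$ gives the first inequality, because $a\ge1-\frac1{2m}$. Substituting it back gives $\big(1+(1-a)\frac m{m-1}\big)\beta_m\ge a\beta_n$ for $m\ge2$. The second inequality follows from $1-a=\frac1{2m}-\frac1{2n}+O(m^{-2})$.
\end{proof}

\subsection{Asymptotic Determination of $\Ent(n,\eps)$}
For the lower bounds we let the questions be Gaussian vectors. Pad the two systems to a common dimension $d$ and use Schmidt bases. The state is then a diagonal matrix $\sigma\ge0$ with $\Tr\sigma^2=1$, its entanglement entropy is $S(\sigma^2)$, and $\langle\psi|A\otimes B|\psi\rangle=\Tr(\sigma A\sigma B^\top)$. Accordingly, a \emph{Gaussian strategy} consists of $\sigma$ and two measurable families of reflections $U(g)=A_g$ and $V(g)=B_g^\top$.

\begin{defn}
For a square integrable function $f$ of $g$ with values in a Hilbert space, let $M_f=(\E\, g_if)_{i\le n}$ be its \emph{cross-covariance} with $g$. Let $Pf=\sum_ig_i(M_f)_i$ be its linear part, and put $P^\perp=1-P$. For $0<\kappa\le1$, define
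\[
B_\kappa(f,f'):=\operatorname{Re}\big(\langle M_f,M_{f'}\rangle_{\rm F}-(1-\kappa)\langle P^\perp f,P^\perp f'\rangle\big).
\]
Note that $\langle M_f,M_{f'}\rangle_{\rm F}=\langle Pf,Pf'\rangle$. Given $U$ and $V$, the \emph{loss} of a matrix $x\ge0$ is
\[
\ell(x):=\|x\|_2^2-B_\kappa(Ux,xV).
\]
The loss of a Gaussian strategy is $\ell(\sigma)$, computed with $\tr=\Tr$.
\end{defn}

\begin{thm}\label{thm:loss}
For all $\kappa,\eta\in(0,1]$ there is $\eps_0>0$, independent of $n$, with the following property. If $0<\eps\le\eps_0$ and a mixture of Gaussian strategies has average loss at most $\eps$, then its average entanglement entropy is at least
\[
(1-\eta)\,\frac{2-\kappa}{4\eps}.
\]
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:games}, given Theorem \ref{thm:loss}]
\emph{Upper bounds.} Take $m=\lceil(\eps+1/n)^{-1}\rceil+C_0$, where $C_0$ is a large absolute constant. Then $\beta_m(G)\ge(1-\eps)\beta_n(G)$ for every $G$. This is trivial if $m\ge n$ and follows from Lemma \ref{lem:upper} otherwise. By the separation theorem, for every $c$ as in \eqref{eq:tsi} the matrix $(1-\eps)c$ is a convex combination of correlations of unit vectors in $\R^m$. Hence $\Ent(n,\eps)\le m/2$. For Theorem \ref{thm:games}(a), use the lemma with the least odd $m\ge1/\eps$. For (b), use the equatorial strategy with $m=\lceil(2\eps+1/n)^{-1}\rceil+C_0$, or Tsirelson's strategy if $m\ge n$.

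\emph{Lower bounds.} Let $n$ be finite. The map $f_0(g)=g/|g|$ has $\|Pf_0\|_2^2=\varrho_n$, so
\[
B_\kappa(f_0,f_0)=1-(2-\kappa)(1-\varrho_n)>1-1/n .
\]
Approximate $f_0$ in $L^2$ by a step function $f=\sum_su_s1_{\Omega_s}$, with finitely many unit vectors $u_s$, such that $B_\kappa(f,f)\ge1-1/n$. Put $G_{st}=B_\kappa(1_{\Omega_s},1_{\Omega_t})$ and $c_{st}=\langle u_s,u_t\rangle$. Then $c$ has bias at least $1-1/n$ in $G$.

A strategy for $G$ defines a Gaussian strategy that is constant on each $\Omega_s$, and its loss is one minus its bias. So a mixture producing $(1-\eps)c$ has average loss at most $\eps+1/n$. The same holds for any $\eps$-optimal strategy for $G$. Theorem \ref{thm:loss}, with $\kappa$ and $\eta$ arbitrarily small, proves Theorem \ref{thm:main} for finite $n$. The choice $n=\lceil\eps^{-2}\rceil$ gives the case $n=\infty$ and Theorem \ref{thm:games}(a).

Finally, extend a strategy for \eqref{eq:J} to $\R^n$ by $A_g=A_{g/|g|}$ and $B_g=B_{g/|g|}$. Then $B_1(U\sigma,\sigma V)=\varrho_nJ_n$. If $J_n\ge1-\eps$, the loss for $\kappa=1$ is at most $\eps+\frac1{2n}$, and (b) follows.
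\end{proof}

\subsection{The proof of Theorem \ref{thm:loss}}
We will produce the hypotheses of the following dimension bound, which is proved in Section \ref{sec:dim}.

\begin{thm}\label{thm:dim}
For all $C\ge1$ and $\xi>0$ there is $\eps_0>0$ such that the following holds for $0<\eps\le\eps_0$, for all $n,d$, and for every normalization $\tr$ of the trace. Let $0\le\sigma\le1$ with $\tr\sigma^2=1$, let $U(g)$ be reflections, and let $X(g)=\sum_ig_ia_i$ with $a_i$ Hermitian and $\sum_ia_i^2\le1$. Assume that
\begin{enumerate}
\item[(A)] $\|\{X(g),X(g')\}\|_2+\|[U,\sigma]\|_2+\|(U-X)\sigma\|_2\le C\sqrt\eps$;
\item[(B)] $X^2\sigma-\sigma=W+W'$, where $\|W\|_2^2\le\delta\le C\eps$ and $\|W'\|_{4/3}\le C\eps^{3/4}$.
\end{enumerate}
Then $\log\rank\sigma\ge1/(\delta+\xi\eps)$.
\end{thm}

A typical $W'$ is a bounded matrix supported on a projection of trace $O(\eps)$. Its squared $L^2$ norm can be a large multiple of $\delta$, yet it does not affect the conclusion.

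\subsubsection{Preliminaries}
Let $L=PU$ and $R=U-L$. Then $L(g)$ is Hermitian and linear in $g$, and $\E L^2=1-\E R^2\le1$. For $x\ge0$ put $f_\pm=(Ux\pm xV)/2$. We have $\|x\|_2^2=\|f_+\|_2^2+\|f_-\|_2^2$ and $B_\kappa(Ux,xV)=B_\kappa(f_+,f_+)-B_\kappa(f_-,f_-)$. Hence
\begin{equation}\label{eq:sos}
\ell(x)=(2-\kappa)\|P^\perp f_+\|_2^2+2\|Pf_-\|_2^2+\kappa\|P^\perp f_-\|_2^2 .
\end{equation}
In particular $\ell(x)\ge0$. Since $Ux-xV=2f_-$ and $Rx=P^\perp(f_++f_-)$,
\begin{equation}\label{eq:crude}
\|Ux-xV\|_2^2\le\frac{4\ell(x)}\kappa,\qquad\|Rx\|_2^2\le\frac{2\ell(x)}\kappa,\qquad\|Lx-xV\|_2^2\le\frac{12\ell(x)}\kappa .
\end{equation}
Expanding the squares also gives
\begin{equation}\label{eq:comm}
\|[U,x]\|_2^2+\|[V,x]\|_2^2=2\|Ux-xV\|_2^2-2\|x^{1/2}(U-V)x^{1/2}\|_2^2\le\frac{8\ell(x)}\kappa .
\end{equation}

We need one estimate whose constant stays bounded as $\kappa\to0$. The map $y\mapsto Uy+yV$ has norm at most $2$ and annihilates $f_-$. Since $Rx=f_-+P^\perp f_+-Pf_-$, identity \eqref{eq:sos} yields
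\begin{equation}\label{eq:sharp}
\|URx+RxV\|_2^2\le4\big(\|P^\perp f_+\|_2^2+\|Pf_-\|_2^2\big)\le\frac{4\ell(x)}{2-\kappa}.
\end{equation}

\subsubsection{The square of the linear part}

\begin{lem}\label{lem:local}
Let $0\le\sigma,\chi\le1$ be diagonal, with $\tr\sigma^2=1$, $\chi\sigma=\sigma$ and $\ell(\sigma)+\ell(\chi)\le C_1\eps$. Let $\Pi$ be the spectral projection of $\chi$ for the open interval $(0,1)$. Then $X=\chi L\chi$ satisfies the hypotheses of Theorem \ref{thm:dim}, with $C$ depending only on $C_1$ and $\kappa$, and with
\[
\sqrt\delta=2\sqrt{\ell(\sigma)/(2-\kappa)}+\|\Pi L\sigma\|_2 .
\]
\end{lem}

\begin{proof}
Clearly $\E X^2\le1$. Put $\tilde U=\chi U\chi$ and $\tilde R=\chi R\chi=\tilde U-X$. By \eqref{eq:crude} and \eqref{eq:comm}, each of
\[
\tilde R,\quad[U,\chi],\quad[U,\sigma],\quad U\sigma-\sigma V,\quad L\sigma-\sigma V,\quad X\sigma-\sigma V=\chi(L\sigma-\sigma V)
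\]
has $L^2$ norm $O(\sqrt\eps)$. This bounds the last two terms in (A). It also gives $\delta=O(\eps)$, because $\Pi L\sigma=\Pi(L\sigma-\sigma V)$.

For the first term in (A), let $U_\pm=(\tilde U(g)\pm\tilde U(g'))/\sqrt2$. These have operator norm at most $\sqrt2$, and $\|U_\pm-\tilde U(g_\pm)\|_2=O(\sqrt\eps)$ because $X$ is linear. Moreover $\tilde U^2-\chi^4=\chi U[\chi^2,U]\chi$. Hence $\{\tilde U(g),\tilde U(g')\}=U_+^2-U_-^2$ has $L^2$ norm $O(\sqrt\eps)$. It differs from $\{X(g),X(g')\}$ by
\[
\{\tilde R(g),\tilde U(g')\}+\{X(g),\tilde R(g')\}.
\]
By independence and $\E X^2\le1$, this difference has $L^2$ norm at most $4\|\tilde R\|_2$. This proves (A).

By \eqref{eq:gauss} we now have $\|X^2-\E X^2\|_2=O(\sqrt\eps)$. Since $\tilde R^2\le2\tilde U^2+2X^2\le4+2(X^2-\E X^2)$,
\[
\|\tilde R\|_4^4\le4\|\tilde R\|_2^2+2\|\tilde R\|_4^2\,\|X^2-\E X^2\|_2 .
\]
It follows that $\|\tilde R\|_4=O(\eps^{1/4})$.

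Let $\Pi_0$ be the projection onto $\ker\chi$, so that $1-\chi^2=(1-\chi^2)\Pi+\Pi_0$. Using $UL=1-UR$,
\[
\tilde UX\sigma=\sigma-\chi UR\sigma-\chi U(1-\chi^2)L\sigma,\qquad
\tilde RX\sigma=\chi R\sigma V+\tilde R(X\sigma-\sigma V).
\]
Subtracting, we get $X^2\sigma-\sigma=W+W'$ with
\begin{align*}
W&=-\chi(UR\sigma+R\sigma V)-\chi U(1-\chi^2)\Pi L\sigma,\\
W'&=-\chi U\Pi_0\,(L\sigma-\sigma V)-\tilde R\,(X\sigma-\sigma V).
\end{align*}
By \eqref{eq:sharp}, $\|W\|_2\le\sqrt\delta$. The contraction $\chi U\Pi_0=[\chi,U]\Pi_0$ has $L^2$ norm $O(\sqrt\eps)$, and hence $L^4$ norm $O(\eps^{1/4})$. H\"older's inequality now gives $\|W'\|_{4/3}=O(\eps^{3/4})$.
\end{proof}

\subsubsection{Localizing the Schmidt spectrum}
To find a cut-off $\chi$, we split the state into pieces whose Schmidt coefficients are comparable. Compactly supported functions of $\ln\sigma$ are taken to vanish on $\ker\sigma$.

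\begin{lem}\label{lem:ims}
If $\varphi:\R\to[0,\infty)$ is Lipschitz with compact support, then
\[
\int_\R\ell\big(\sigma\,\varphi(\ln\sigma-t)\big)\,dt\le\Big(\|\varphi\|_{L^2}^2+\frac2\kappa\|\varphi'\|_{L^2}^2\Big)\,\ell(\sigma).
\]
\end{lem}
The proof is in Appendix \ref{app:ims}.

\subsubsection{The end of the proof of Theorem \ref{thm:loss}}
First consider a single strategy with $\ell(\sigma)\le\eps$. Norms and losses refer to $\Tr$ unless stated otherwise. Fix a small $\xi>0$. Choose $\nu$ large and a Lipschitz function $0\le\varphi\le1$, supported in $[-\nu,0]$, with $\|\varphi\|_{L^2}=1$ and $\frac2\kappa\|\varphi'\|_{L^2}^2\le\xi$. Define
\[
\sigma_t=\sigma\,\varphi(\ln\sigma-t),\qquad\mu(dt)=\|\sigma_t\|_2^2\,dt,\qquad\eps_t=\ell(\sigma_t)/\|\sigma_t\|_2^2 .
\]
Then $\mu$ is a probability measure, and $\int\eps_t\,d\mu\le(1+\xi)\eps$ by Lemma \ref{lem:ims}.

Let $s_i$ be the nonzero diagonal entries of $\sigma$. Those in the support of $\sigma_t$ are at least $e^{t-\nu}$, so $\rank\sigma_t\le e^{2(\nu-t)}$. The density of $\mu$ is $\sum_is_i^2\varphi(\ln s_i-t)^2$, and its $i$-th term vanishes unless $t\ge\ln s_i$. Therefore
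\begin{equation}\label{eq:rank}
\int\log\rank\sigma_t\,d\mu\le S(\sigma^2)+3\nu .
\end{equation}

Let $N=\lceil12/(\kappa\xi^2)\rceil$. For $1\le j\le N$, let $\phi_j$ equal $1$ on $[-\nu-j,j]$, vanish outside $(-\nu-j-1,j+1)$, and be affine in between. Put $\chi_{t,j}=\phi_j(\ln\sigma-t)$. Call $t$ \emph{good} if $\sigma_t\neq0$ and
\[
\ell(\sigma_t)+\sum_{j=1}^N\ell(e^t\chi_{t,j})\le C_1\eps\,\|\sigma_t\|_2^2 .
\]
Apply Lemma \ref{lem:ims} to the functions $e^{-u}\phi_j(u)$. It shows that the left side has integral $O(\eps)$ in $t$, with a constant depending only on $\kappa$ and $\xi$. For large $C_1=C_1(\kappa,\xi)$, the good $t$ therefore have $\mu$-measure at least $1-\xi$.

Fix a good $t$. The projections $\Pi_j=1_{(0,1)}(\chi_{t,j})$ are mutually orthogonal and annihilate $\sigma_t$. By \eqref{eq:crude}, some $j$ satisfies
\[
\|\Pi_jL\sigma_t\|_2^2\le N^{-1}\|L\sigma_t-\sigma_tV\|_2^2\le\xi^2\ell(\sigma_t).
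\]
Apply Lemma \ref{lem:local} to $e^{-t}\sigma_t$ and $\chi_{t,j}$, with the trace $\tr=e^{2t}\Tr/\Tr(\sigma_t^2)$. It gives $\delta\le A\eps_t$, where $A=(2/\sqrt{2-\kappa}+\xi)^2$. For small $\eps$, Theorem \ref{thm:dim} yields $\log\rank\sigma_t\ge1/(A\eps_t+\xi\eps)$. By \eqref{eq:rank} and the Cauchy--Schwarz inequality,
\[
S(\sigma^2)+3\nu\ge\frac{(1-\xi)^2}{(A(1+\xi)+\xi)\,\eps}.
\]
Since $A\to4/(2-\kappa)$ as $\xi\to0$, this proves the theorem for a single strategy.

Now consider a mixture with weights $p_i$ and losses $\ell_i$. The components with $\ell_i\le\eps/\xi$ have total weight at least $1-\xi$. Apply the bound just proved to each of them, with $\ell_i+\xi\eps$ in place of $\eps$. By the Cauchy--Schwarz inequality, the sum of $p_i/(\ell_i+\xi\eps)$ over these components is at least $(1-\xi)^2/((1+\xi)\eps)$. As $\xi$ is arbitrary, the theorem follows. \qed

\section{Lower Bounds on Dimension}\label{sec:dim}

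We bound the dimension by running a noise process on one half of an entangled state and counting the entropy that it produces.

\subsection{Entropy Production}
For a reflection $\hat U$ and $0<p\le\frac12$, the \emph{$p$-flip} by $\hat U$ is the channel $\omega\mapsto(1-p)\omega+p\,\hat U\omega\hat U$. With $h$ the binary entropy, put
\[
I_p(z):=h\Big(\frac{1-(1-2p)z}2\Big)-h\Big(\frac{1-z}2\Big),\qquad-1\le z\le1 .
\]

\begin{lem}\label{lem:flip}
Suppose that a reflection anticommuting with $\hat U$ has expectation $z$ in the state $\omega$. Then the $p$-flip by $\hat U$ increases $S(\omega)$ by at least $I_p(z)$. The function $I_p$ is even and convex, and
\begin{equation}\label{eq:two}
\lim_{u_0\to\infty}\ \liminf_{p\to0}\ \frac1p\int_0^{u_0}I_p\big((1-2p)e^{-u}\big)\,du\ge2 .
\end{equation}
\end{lem}

\begin{proof}
A flip changes the expectation from $z$ to $-z$. So $I_p(z)$ is the mutual information between the occurrence of the flip and the outcome of measuring the anticommuting reflection. Holevo's bound gives the first claim. Convexity holds because mutual information is convex in the channel. Finally, $p^{-1}I_p((1-2p)z)\to z\log\frac{1+z}{1-z}$ for $0<z<1$, and $\int_0^1\log\frac{1+z}{1-z}\,dz=2$. Fatou's lemma gives \eqref{eq:two}.
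\end{proof}

\subsection{An Exact Bound for Random Reflections}
The next proposition is a matrix analogue of Welch's bound \cite{Wel}. It is not used later, but its proof is the model for that of Theorem \ref{thm:dim}.

\begin{prop}\label{prop:welch}
Let $U,U'$ be independent, identically distributed reflections on $\C^d$, and let $\tr$ be the normalized trace. Then
\[
\delta:=\tfrac12\|\{U,U'\}\|_2^2\ge\frac{2}{2\log d+1}.
\]
Equality holds if $d=2^q$ and $U$ is uniform on $2q+1$ anticommuting reflections.
\end{prop}

\begin{proof}
On $\C^d\otimes\C^2$, let $\Lambda$ be the average of the $p$-flips by $U\otimes\varsigma_x$, and let $Y=U\otimes\varsigma_z$. As an operator on $L^2(\tr)$, $\Lambda$ is positive semidefinite, and $\langle Y,\Lambda Y\rangle=1-p\delta$. Let $\omega_t$ be the result of applying $\Lambda^t$ to one half of a maximally entangled state. The mean expectation of $Y\otimes Y^\top$ in $\omega_t$ is $\langle Y,\Lambda^tY\rangle$, which is at least $(1-p\delta)^t$ by Jensen's inequality.

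Now $Y$ anticommutes with $U\otimes\varsigma_x$. By concavity of $S$ and Lemma \ref{lem:flip}, we get $S(\omega_{t+1})-S(\omega_t)\ge I_p((1-p\delta)^t)$. All the flips lie in an algebra of dimension $2d^2$, so $S(\omega_t)\le\log(2d^2)$. Summing over $t$ shows that $\delta>0$. Letting $p\to0$ in the sum and using \eqref{eq:two} gives $\log(2d^2)\ge2/\delta$. In the stated example, $\delta=2/(2q+1)$.
\end{proof}

\begin{rmk}
This proof does not give Theorem \ref{thm:dim}, for two reasons. First, it is sensitive to the full $L^2$ norm of the anticommutator, including the part due to $W'$. Second, the flips do not preserve a general marginal $\sigma^2$. To deal with the first problem, we imitate $k$ flips by a Hamiltonian evolution for a time of order $\sqrt k$. The effect of $W'$ then grows more slowly than $k$. To deal with the second, we follow each evolution by a recovery channel.
\end{rmk}

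\subsection{A Hamiltonian in Place of Flips}\label{sec:slow}
From now on we assume the hypotheses of Theorem \ref{thm:dim}. Let $\gamma_1',\dots,\gamma_k'$ be anticommuting reflections on $\C^{2^k}$ whose $2^k$ ordered products are orthonormal, as in the Jordan--Wigner construction. Put $\gamma_0=\varsigma_z\otimes1$ and $\gamma_j=\varsigma_x\otimes\gamma_j'$. These $k+1$ reflections anticommute.

Let $\bg=(g^1,\dots,g^k)$ be independent standard Gaussian vectors, independent of $g$ and $g'$. For $0<\alpha<\pi/4$, define
\[
H=\frac1{\sqrt k}\sum_{j=1}^kX(g^j)\otimes\gamma_j,\qquad\theta=\alpha\sqrt k,\qquad Q=e^{-\ii\theta H}.
\]
On $\sA=\C^d\otimes\C^2$, let $Y(g)=U(g)\otimes\varsigma_z$ and $y(g)=X(g)\otimes\varsigma_z$.

\begin{lem}\label{lem:slow}
For every $\beta>0$ there is $k_0=k_0(C,\alpha,\beta)$ such that, for some $1\le k\le k_0$,
\[
\|Q^*y(g')Q\,\sigma-\sigma Y(g')\|_2^2\le\lambda:=\alpha^2k\,(2\delta+\beta\eps).
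\]
\end{lem}

\begin{proof}
Implied constants in this proof depend only on $C$. For $0\le s\le\theta$ and $1\le b\le n$, put
\[
D_b(s)=e^{\ii sH}(a_b\otimes\gamma_0)e^{-\ii sH}-a_b\otimes\gamma_0,\qquad\Delta=\sum_bD_b^2,\qquad F(s)=\sum_b\|D_b\sigma\|_2^2 .
\]
Then $\frac{d}{ds}D_b=e^{\ii sH}x_be^{-\ii sH}=\ii[H,D_b]+x_b$, where
\[
x_b=\ii[H,a_b\otimes\gamma_0]=\sum_i\{a_i,a_b\}\otimes w_i,\qquad w_i=\frac{\ii}{\sqrt k}\sum_{j=1}^kg^j_i\,\gamma_j\gamma_0 .
\]
The $w_i$ are Hermitian and orthonormal, so $\sum_b\|x_b\|_2^2=\|\{X(g),X(g')\}\|_2^2=O(\eps)$. Also, the column $(D_b)_b$ is a difference of two contractions. Hence
\begin{equation}\label{eq:Delta}
0\le\Delta\le4,\qquad\|\Delta\|_1=O(\theta^2\eps).
\end{equation}
Differentiating $F=\E\tr(\sigma^2\Delta)$ gives
\begin{equation}\label{eq:ode}
F'(s)=\E\tr(\Delta K)+2\operatorname{Re}\sum_b\langle D_b\sigma,x_b\sigma\rangle,\qquad K=\ii[\sigma^2,H].
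\end{equation}

\emph{The first term, and the choice of $k$.} Define $T\ge0$ by $T^2=\sum_i(\ii[\sigma^2,a_i])^2$. This matrix does not depend on $k$, and $\E K^2=T^2$. By (A) and $\sigma\le1$, we have $\tr T^2\le4\|[\sigma,X]\|_2^2=O(\eps)$. Let
\[
\Omega(\theta)=\tr\big(T^2\min\{\theta T,(\theta T)^{-1}\}\big).
\]
For every $x>0$ one has $\sum_{j\in\mathbb Z}\min\{2^jx,(2^jx)^{-1}\}\le4$. Given a large integer $N$, we can therefore choose $k=4^j$ with $N\le j<2N$ so that $\Omega:=\Omega(\theta)=O(\eps/N)$.

Let $\Pi$ be the spectral projection of $T$ for $[0,1/\theta]$, and let $\Pi^\perp=1-\Pi$. The matrix $\Pi K\Pi$ is Gaussian, with $\E(\Pi K\Pi)^2\le\Pi T^2$. By \eqref{eq:gauss} and by concavity of $x\mapsto\tr\sqrt x$,
\[
\|\Pi K\Pi\|_4^4\le3\tr(\Pi T^4)\le3\Omega/\theta^2,\qquad
\|K-\Pi K\Pi\|_1\le2\|K\Pi^\perp\|_1\le2\tr(\Pi^\perp T)\le2\theta\Omega .
\]
By \eqref{eq:Delta}, $\|\Delta\|_{4/3}=O((\theta^2\eps)^{3/4})$. H\"older's inequality gives
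\begin{equation}\label{eq:first}
|\E\tr(\Delta K)|=O(\theta\eps^{3/4}\Omega^{1/4}+\theta\Omega)=O(N^{-1/4}\theta\eps).
\end{equation}

\emph{The second term.} Let $\cE$ denote the expectation over $\bg$ combined with the normalized partial trace over both auxiliary factors. Put
\[
D(g')=\sum_bg_b'D_b,\qquad Z_i(g')=\cE\big(D(g')w_i\big),\qquad Z=\sum_ig_iZ_i(g').
\]
The $Z_i$ are Hermitian. Expanding $\cE\big((D-\sum_iZ_i\otimes w_i)^2\big)\ge0$ gives Bessel's inequality $\sum_iZ_i^2\le\cE(D^2)$. Hence $\|Z\sigma\|_2^2\le F$. Now apply \eqref{eq:gauss} first in $g$ and then in $g'$. Since $\cE$ contracts $L^2$,
\[
\|Z\|_4^4\le3\|\cE(D^2)\|_2^2\le3\|D\|_4^4\le9\|\Delta\|_2^2=O(\theta^2\eps).
\]
By \eqref{eq:gauss} and (B),
\[
\sum_b\langle D_b\sigma,x_b\sigma\rangle=\big\langle Z\sigma,\{X(g),X(g')\}\sigma\big\rangle
=\big\langle Z\sigma,\,W(g_+)-W(g_-)+W'(g_+)-W'(g_-)\big\rangle .
\]
Since $g_+$ and $g_-$ are independent, $\|W(g_+)-W(g_-)\|_2^2\le2\delta$. We use the Cauchy--Schwarz inequality for $W$ and H\"older's inequality for $W'$, and obtain
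\begin{equation}\label{eq:second}
\Big|\sum_b\langle D_b\sigma,x_b\sigma\rangle\Big|\le\sqrt{2\delta F}+2\|Z\|_4\|W'\|_{4/3}\le\sqrt{2\delta F}+O(\theta^{1/2}\eps).
\end{equation}

\emph{Integration.} Fix $0<\beta_1<1$. Recall that $\theta\ge\alpha2^N$. If $N$ is large in terms of $C,\alpha,\beta_1$, then \eqref{eq:ode}--\eqref{eq:second} give $F'\le2\sqrt{2\delta F}+\beta_1\theta\eps$ on $[0,\theta]$. So the derivative of $\sqrt{F+\beta_1\theta^2\eps}$ is at most $\sqrt{2\delta}+\frac12\sqrt{\beta_1\eps}$. Since $F(0)=0$,
\[
\sqrt{F(\theta)}\le\theta\big(\sqrt{2\delta}+\tfrac32\sqrt{\beta_1\eps}\big).
\]
The norm in the statement is at most $\sqrt{F(\theta)}+\|X\sigma-\sigma U\|_2\le\sqrt{F(\theta)}+C\sqrt\eps$. Its square is thus at most $\theta^2\big(2\delta+O(\sqrt{\beta_1}+1/\theta)\,\eps\big)$. Take $\beta_1$ small, then $N$ large, and set $k_0=4^{2N}$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:dim}}
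Fix $\alpha$ and $\beta$, take $k$ and $\lambda$ from Lemma \ref{lem:slow}, and let $p=\sin^2\alpha$. Below, $o(1)$ refers to $\eps\to0$ and is uniform over all data satisfying the hypotheses. Note that $0<\lambda=o(1)$.

We regard $\sigma^2$ as a state on $\sA$, where it has rank $2r$ with $r=\rank\sigma$. Let $\tau$ be the normalized partial trace over $\C^{2^k}$. For fixed $\bg$, define
\[
\cN(x)=\tau(QxQ^*),\qquad\sigma'=\cN(\sigma^2)^{1/2},\qquad\cR(x)=\sigma\,\cN^*(\sigma'^{-1}x\sigma'^{-1})\,\sigma,
\]
with inverses taken on the support. Here $\cR$ is Petz's recovery channel \cite{Pet}. The composition $\Lambda_\bg=\cR\circ\cN$ is a channel on the support of $\sigma^2$, and it fixes $\sigma^2$. The same is true of $\Lambda=\E\Lambda_\bg$. The next lemma says that $\Lambda$ produces as much entropy as $2k$ flips.

\begin{lem}\label{lem:compare}
Let $\omega$ be a state on $\sA\otimes\sA$ with first marginal $\sigma^2$, and let $z(g)$ be the expectation of $Y(g)\otimes Y(g)^\top$ in $\omega$. Then
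\[
S\big((\Lambda\otimes\id)\omega\big)\ge S(\omega)+2k\,I_p\big((1-2p)\,\E z\big)-o(1),
\]
uniformly in $\omega$.
\end{lem}
The proof is in Appendix \ref{app:compare}.

Let $\omega_0$ be the purification of $\sigma^2$ in which $a\otimes b^\top$ has expectation $\tr(\sigma a\sigma b)$. Put $\omega_t=(\Lambda^t\otimes\id)\omega_0$. The marginals of $\omega_t$ do not depend on $t$, so
\begin{equation}\label{eq:budget}
0\le S(\omega_t)\le2\log(2r).
\end{equation}
With $Y=Y(g')$, the expectation of $Y\otimes Y^\top$ in $\omega_t$ is $z_t=\tr\big(Y\Lambda^t(\sigma Y\sigma)\big)$. We claim that
\begin{equation}\label{eq:decay}
\E z_t\ge(1-\lambda)^t\qquad(t\ge1).
\end{equation}

To prove this, let $\cT v=\sigma'^{-1/2}\cN(\sigma^{1/2}v\sigma^{1/2})\sigma'^{-1/2}$. Then $\Lambda_\bg(\sigma^{1/2}v\sigma^{1/2})=\sigma^{1/2}(\cT^*\cT v)\sigma^{1/2}$. Take $v=\sigma^{1/2}Y\sigma^{1/2}$, which has $\|v\|_2\le1$. Then
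\[
\E z_t=\big\langle v,(\E_\bg\cT^*\cT)^t\,v\big\rangle .
\]
The operator $\E_\bg\cT^*\cT$ is positive semidefinite. By Jensen's inequality for its spectral measure, it suffices to prove \eqref{eq:decay} for $t=1$.

Let $y=y(g')$ and $v'=\sigma'^{1/2}y\sigma'^{1/2}$. The matrix $\cN(\sigma Y\sigma)$ lies between $-\sigma'^2$ and $\sigma'^2$, so it is supported on the range of $\sigma'$. Therefore
\[
\langle v',\cT v\rangle=\langle Q^*yQ\sigma,\sigma Y\rangle,\qquad\|v'\|_2^2\le\E\tr(\sigma'^2y^2)=\|Q^*yQ\sigma\|_2^2 .
\]
The inner product is real, and $\|\sigma Y\|_2=1$. Lemma \ref{lem:slow} now gives
\[
\E z_1=\|\cT v\|_2^2\ge2\langle v',\cT v\rangle-\|v'\|_2^2\ge1-\|Q^*yQ\sigma-\sigma Y\|_2^2\ge1-\lambda,
\]
which proves \eqref{eq:decay}.

Fix $u_0>0$ and apply Lemma \ref{lem:compare} to $\omega_t$ for $1\le t\le u_0/\lambda$. By \eqref{eq:budget} and \eqref{eq:decay},
\[
2\log(2r)\ge\sum_{1\le t\le u_0/\lambda}\Big(2k\,I_p\big((1-2p)(1-\lambda)^t\big)-o(1)\Big).
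\]
Multiply by $\lambda/(2\alpha^2k)$. The right side becomes a Riemann sum, so
\[
(2\delta+\beta\eps)\log(2r)\ge\frac1{\alpha^2}\int_0^{u_0}I_p\big((1-2p)e^{-u}\big)\,du-o(1).
\]
By \eqref{eq:two}, we can choose $u_0$ and $\alpha$, depending only on $\beta$, so that the first term on the right exceeds $2-\beta$. For small $\eps$ we conclude that $\log r\ge(2-2\beta)/(2\delta+\beta\eps)$. Since $\delta\le C\eps$, this is at least $1/(\delta+\xi\eps)$ once $\beta$ is small in terms of $C$ and $\xi$. \qed

\section{Conclusions and Perspectives}\label{sec:concl}

The equatorial map was known to be optimal among maps and couplings between spheres \cite{BBT,AAC}. Our results show that, to leading order, it remains optimal when the target sphere is replaced by arbitrary observables on an arbitrary state, at the rate of two dimensions per ebit.

\subsection*{Open questions}
Proposition \ref{prop:welch} is exact, whereas the lower bounds in Theorems \ref{thm:main} and \ref{thm:games} are asymptotic and we have not estimated their error terms.

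\begin{question}
Let $2q+1<n$. Is the maximum of $J_n$ over strategies of local dimension $2^q$ exactly $\varrho_{2q+1}/\varrho_n$?
\end{question}

The games in Theorem \ref{thm:games}(a) come from discretizing a sphere, so they have many questions.

\begin{question}
Is the constant $1/2$ attained by XOR games whose number of questions is polynomial in $1/\eps$?
\end{question}

\appendix
\section{Deferred Proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:ims}}\label{app:ims}
For diagonal $x\ge0$ we have $\ell(x)=\sum_ix_i^2-\sum_{i,j}b_{ij}x_ix_j$, where
\[
b_{ij}=B_\kappa(U_{ij},V_{ij}),\qquad|b_{ij}|\le\tfrac12\,\E\big(|U_{ij}|^2+|V_{ij}|^2\big).
\]
For real $u,u'$,
\[
0\le\|\varphi\|_{L^2}^2-\int\varphi(u-t)\varphi(u'-t)\,dt=\tfrac12\int\big(\varphi(u-t)-\varphi(u'-t)\big)^2dt\le\tfrac12(u-u')^2\|\varphi'\|_{L^2}^2 .
\]
Let $s_i$ be the diagonal entries of $\sigma$. Terms with $s_is_j=0$ do not contribute, and otherwise $s_is_j\ln^2(s_i/s_j)\le(s_i-s_j)^2$. So the integral in the lemma exceeds $\|\varphi\|_{L^2}^2\,\ell(\sigma)$ by at most
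\[
\tfrac12\|\varphi'\|_{L^2}^2\sum_{i,j}|b_{ij}|(s_i-s_j)^2\le\tfrac14\|\varphi'\|_{L^2}^2\big(\|[U,\sigma]\|_2^2+\|[V,\sigma]\|_2^2\big).
\]
Now apply \eqref{eq:comm}. \qed

\subsection{Proof of Lemma \ref{lem:compare}}\label{app:compare}
Write $U_j=U(g^j)$, $X_j=X(g^j)$ and $Y_j=Y(g^j)$. Constants may now depend on $C$, $\alpha$ and $k_0$. For $j\ne l$, consecutive terms of
\[
U_jU_l\sigma,\qquad U_j\sigma U_l,\qquad X_j\sigma U_l,\qquad X_jX_l\sigma
\]
differ by $O(\sqrt\eps)$ in $L^2$. This follows from (A), together with independence and $\E X_j^2\le1$ for the last step. Hence $\|\{U_j,U_l\}\sigma\|_2=O(\sqrt\eps)$.

From here on, norms are taken for fixed $\bg$. Put
\[
\zeta(\bg)=\sum_j\big(\|(U_j-X_j)\sigma\|_2+\|[U_j,\sigma]\|_2\big)+\sum_{j\ne l}\big(\|\{X_j,X_l\}\|_2+\|\{U_j,U_l\}\sigma\|_2\big),
\]
so that $\E\zeta=O(\sqrt\eps)$. We call a quantity \emph{negligible} if it is bounded and tends to zero with $\zeta$, uniformly in all other data. A negligible quantity has expectation $o(1)$.

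\emph{Step 1: comparison with flips.} Let $Q_0=\prod_{j=1}^ke^{-\ii\alpha U_j\otimes\gamma_j}$ and $\cN_0(x)=\tau(Q_0xQ_0^*)$. The products of the $\gamma_j'$ are orthonormal. Hence $\cN_0=\Phi_1\circ\dots\circ\Phi_k$ and $\cN_0^*=\Phi_k\circ\dots\circ\Phi_1$, where $\Phi_j$ is the $p$-flip by $U_j\otimes\varsigma_x$.

For Hermitian $a,b$, Duhamel's formula gives
\[
\|e^{\ii(a+b)}-e^{\ii a}e^{\ii b}\|_2\le\|[a,b]\|_2,\qquad\|e^{\ii a}\sigma-\sigma e^{\ii b}\|_2\le\|a\sigma-\sigma b\|_2 .
\]
We have $\sigma\le1$, and $[X_j\otimes\gamma_j,X_l\otimes\gamma_l]=\{X_j,X_l\}\otimes\gamma_j\gamma_l$ for $j\neq l$. It follows that
\[
\|Q\sigma-\sigma Q_0\|_2+\|Q_0\sigma-\sigma Q_0\|_2=O(\zeta).
\]
Thus $\|\sigma'^2-\sigma^2\|_1\le\|Q\sigma^2Q^*-\sigma^2\|_1=O(\zeta)$. By the Powers--St\o rmer inequality, $\|\sigma'-\sigma\|_2$ is negligible.

Write $Q=(Q_{ab})$ as a $2^k\times2^k$ block matrix. The channels $\cN$ and $\cR$ have Kraus operators $2^{-k/2}Q_{ab}$ and $2^{-k/2}\sigma Q_{ab}^*\sigma'^{-1}$. Those of $\cN_0$ and $\cN_0^*$ are $2^{-k/2}(Q_0)_{ab}$ and their adjoints. Consider the associated Stinespring isometries.
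\begin{itemize}
\item On a unit vector with marginal $\sigma^2$, the isometries of $\cN$ and $\cN_0$ give vectors at distance $\|(Q-Q_0)\sigma\|_2$.
\item On a unit vector with marginal $\sigma'^2$, the isometries of $\cR$ and $\cN_0^*$ give vectors at distance $\|\sigma Q^*-Q_0^*\sigma'\|_2$. Here we use that the range of each $Q_{ab}\sigma$ lies in that of $\sigma'$.
\end{itemize}
Both distances are negligible. By the triangle inequality, the dilations of $\cR\circ\cN$ and of $\cN_0^*\circ\cN_0$ send $\omega$ to states at negligible trace distance. Their environment $\mathsf E$ has dimension $2^{4k}$. For either channel, the entropy gained by $\omega$ equals $-S(\mathsf E|\sA\sA)$, evaluated on the dilated output. By the Alicki--Fannes theorem, the two entropy gains differ negligibly.

\emph{Step 2: the entropy of the flips.} Apply the $2k$ flips in $\cN_0^*\circ\cN_0$ to $\omega$ one at a time. The first marginal stays within $O(\zeta)$ of $\sigma^2$ in trace norm. The observable $O_j=Y_j\otimes Y_j^\top$ anticommutes with $U_j\otimes\varsigma_x$, so $\Phi_j$ multiplies its expectation by $1-2p$. For $l\ne j$,
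\[
\Phi_l(Y_j)-Y_j=-p\,U_l\{U_j,U_l\}\otimes\varsigma_z .
\]
By the Cauchy--Schwarz inequality, $\Phi_l$ therefore changes the expectation of $O_j$ negligibly. So, up to negligible errors, this expectation is $z(g^j)$ before the first use of $\Phi_j$ and $(1-2p)z(g^j)$ before the second.

The function $I_p(z)$ is continuous and increases with $|z|$. Lemma \ref{lem:flip} and Step 1 give
\[
S\big((\Lambda_\bg\otimes\id)\omega\big)\ge S(\omega)+2\sum_{j=1}^kI_p\big((1-2p)z(g^j)\big)-(\text{negligible}).
\]
Average over $\bg$, using the concavity of $S$ and the convexity of $I_p$. \qed

\end{document}
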